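\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oo}{[\![}
\newcommand{\cc}{]\!]}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Higher Dirac structures without regularity]{Higher Dirac structures without the regularity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

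\begin{abstract}
We describe all higher Dirac structures of order $p\ge 2$, in the sense of Zambon, with no assumption on the dimension of the leaves. Locally each one is given by a foliation, a closed form and, if the foliation has codimension $p+1$, a transverse multivector field of top degree. Along the whole singular locus the foliation must in general be replaced by a non-integrable distribution. We prove that higher Dirac structures are always equivalent to Multi-Dirac structures, as Zambon expected.

Further, we classify higher Dirac structures up to gauge transformations, in terms of their pole and a cohomological obstruction. The local results rest on a splitting theorem that holds for all involutive isotropic subbundles of $TM\oplus\wedge^pT^*M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Dirac structures \cite{Cou} place closed 2-forms and Poisson bivector fields on the same footing. Much of their richness comes from the fact that their leaves can change dimension. In classical field theory closed 2-forms give way to closed $(p+1)$-forms, and two matching extensions of Dirac structures were proposed in 2010. One is the notion of Multi-Dirac structure of Vankerschaver, Yoshimura and Marsden \cite{VYM} (see also \cite{VYL}). The other is Zambon's notion of higher Dirac structure \cite{Za}, that is, of an involutive Lagrangian subbundle $L$ of
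$$E^p:=TM\oplus\wedge^pT^*M.$$

One calls $L$ regular if its projection $S$ to $TM$ has constant rank. Zambon showed that a regular $L$ is encoded by a foliation and a differential form \cite[Thm.~3.12]{Za}, and that the two notions above agree in the regular case \cite[Thm.~4.5]{Za}. He expected the second result to hold without regularity. He also analyzed the non-regular case for $p=\dim M-1$ \cite[Cor.~3.5, Ex.~3.11]{Za}.

Later work has mostly varied the Lagrangian condition. Bursztyn, Martinez Alba and Rubio \cite{BMR} weaken it so as to include higher Poisson structures, and describe any given involutive isotropic subbundle leaf by leaf. De Le\'on and Izquierdo-L\'opez \cite{dLI} extend Zambon's equivalence to this weaker setting, again under constant rank conditions. Cueca \cite{Cue} treats regular Nambu--Dirac structures by graded geometry. To our knowledge, it has not been determined how the leaves of different dimensions of a higher Dirac structure fit together.\\

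In the first part of the paper (\S\ref{sing}--\S\ref{multi}) we remove the regularity assumption from both of Zambon's theorems. The starting point is that, for $p\ge2$, the codimension of $S$ can jump only between $0$ and $p+1$. The main results are
\begin{itemize}
\item Thm.~\ref{main}: a description of every non-regular higher Dirac structure of order $p\ge 2$. Away from the singular locus it is a closed form. Near that locus it is given by a distribution, a transverse multivector field and a form, subject to three equations. The distribution cannot always be chosen integrable (Ex.~\ref{nofol}).
\item Thm.~\ref{split}: a normal form around transversals, for all involutive isotropic subbundles. It applies in particular to the structures of \cite{BMR}.
\item Thm.~\ref{local}: a complete set of local invariants for $p\ge2$. They are the codimension of the leaf and, when this equals $p+1$, a germ of top degree multivector field on $\RR^{p+1}$.
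\item Thm.~\ref{equiv}: higher Dirac structures and Multi-Dirac structures are equivalent, for all $p\ge1$ and with no further hypothesis.
\end{itemize}

In the second part (\S\ref{global}) we turn to the global classification for $p\ge2$. A non-regular structure is, roughly, a closed form with a pole. We prove
\begin{itemize}
\item Thm.~\ref{class}: a given pole is realized if and only if a cohomology class vanishes, and then its realizations up to gauge transformations form an affine space over an explicit quotient of cohomology groups. The obstruction can be non-zero (Ex.~\ref{obstr}).
\item Cor.~\ref{log}: gauge classes of structures with a simple pole correspond to hypersurfaces carrying a closed, decomposable, nowhere vanishing $p$-form. Such structures exist on every manifold of dimension at least $p+1$.
\end{itemize}

Several tools are adapted from the case $p=1$. The proof of Thm.~\ref{split} follows the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken \cite{BLM}. For $p=1$ and closed twist that theorem is theirs, and earlier local versions are in \cite{DW,Blo}. The equations of Thm.~\ref{main} are analogous to the coupling equations of Vorobjev and Wade \cite{Vor,Wa}. The line bundle of \S\ref{global} imitates the pure spinor line, as used by Cavalcanti and Gualtieri \cite{CG}. In top degree, simple poles were classified up to diffeomorphism by Radko \cite{Ra} and Mart\'inez Torres \cite{MT}.

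\section{Review: Lagrangian subbundles and gauge transformations}\label{review}

In this section we fix notation and collect the elementary facts we need. Throughout, $M$ is a connected manifold of dimension $n$, and $p\ge1$.

Let $\rho\colon E^p\to TM$ be the projection. For any $H\in\Omega^{p+2}(M)$, \emph{not necessarily closed}, consider the pairing and the bracket
\begin{align*}
\la X+\alpha,Y+\beta\ra&=\iota_X\beta+\iota_Y\alpha,\\
\oo X+\alpha,Y+\beta\cc_H&=[X,Y]+\cL_X\beta-\iota_Yd\alpha+\iota_Y\iota_XH.
\end{align*}

\begin{defi}
A subbundle $L\subset E^p$ is \emph{isotropic} if $L\subset L^\perp$, \emph{Lagrangian} if $L=L^\perp$, and \emph{$H$-involutive} if $\Gamma(L)$ is closed under $\oo\cdot,\cdot\cc_H$. When $H=0$ we just say \emph{involutive}. A \emph{Dirac structure of order $p$}, or \emph{higher Dirac structure}, is an involutive Lagrangian subbundle. We write $S:=\rho(L)$, and call $L$ \emph{regular} if $S$ has constant rank.
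\end{defi}

Since subbundles are closed subsets, $H$-involutivity can be checked on a dense open subset of $M$.

For $B\in\Omega^{p+1}(M)$ put $e^B(X+\alpha):=X+\alpha+\iota_XB$ and $\gr(B):=e^B(TM)$. The map $e^B$ preserves the pairing, and Cartan calculus gives $\oo e^Be_1,e^Be_2\cc_H=e^B\oo e_1,e_2\cc_{H+dB}$. Hence
\begin{equation}\label{gauge}
e^BL\text{ is $H$-involutive}\iff L\text{ is $(H+dB)$-involutive}.
\end{equation}
We call $L$ and $e^BL$ \emph{gauge equivalent} when $B$ is closed.

\begin{prop}[{\cite[Cor.~3.9, Lemma~A.1]{Za}}]\label{lin}
Let $T$ be a vector space. The Lagrangian subspaces of $T\oplus\wedge^pT^*$ are exactly the subspaces $e^\omega(S\oplus\wedge^pS^\circ)$, where $\omega\in\wedge^{p+1}T^*$ and $S\subset T$ has codimension either $0$ or at least $p$.
\end{prop}

Given a Lagrangian subbundle $L$ and $k\ge p$, let $\cN^k$ be the space of $k$-forms $\beta$ with
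$$\beta_x\in(\wedge^pS_x^\circ)\wedge(\wedge^{k-p}T_x^*M)\quad\text{for all }x\in M.$$
Equivalently, $\beta$ vanishes whenever $k-p+1$ of its arguments lie in $S$. For $k<p$ put $\cN^k=0$.

\begin{lemma}\label{basic}
Let $L\subset E^p$ be a Lagrangian subbundle.
\begin{itemize}
\item[a)] $e^CL=L$ if and only if $C\in\cN^{p+1}$.
\item[b)] If $L$ is $H$-involutive, then it is $H'$-involutive if and only if $H-H'\in\cN^{p+2}$.
\item[c)] If $L=e^B(S\oplus\wedge^pS^\circ)$ with $S$ of constant rank, then $L$ is $H$-involutive if and only if $S$ is integrable and $H+dB\in\cN^{p+2}$. In particular $\gr(\omega)$ is $H$-involutive if and only if $H+d\omega=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $L\cap\wedge^pT^*M=\wedge^pS^\circ$. So the condition in a) is $\iota_XC\in\wedge^pS^\circ$ for all $X\in S$, and the one in b) is $\iota_Y\iota_X(H-H')\in\wedge^pS^\circ$ for all $X,Y\in S$. Part c) is the twisted form of \cite[Thm.~3.12]{Za}. Integrability of $S$ is necessary because $\rho$ preserves brackets. If $S$ is integrable then $S\oplus\wedge^pS^\circ$ is involutive, and we apply b) and \eqref{gauge}.
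\end{proof}

\section{Non-regular higher Dirac structures}\label{sing}

In this section we determine all non-regular Lagrangian subbundles for $p\ge2$, and then characterize the involutive ones.

\subsection{Lagrangian subbundles}

We begin by sharpening the dimension count of \cite[Cor.~3.10]{Za}.

\begin{prop}\label{rank}
Let $p\ge2$ and let $L\subset E^p$ be a Lagrangian subbundle. If $\rk L\neq n$, then $L$ is regular and $\codim S\notin\{0,p+1\}$. If $\rk L=n$, then $\codim S_x\in\{0,p+1\}$ for all $x\in M$.
\end{prop}
\begin{proof}
By Prop.~\ref{lin}, $c:=\codim S_x$ lies in $\{0,p,p+1,\dots\}$, and $\rk L-n=g(c)$ where $g(c):=\binom cp-c$. For $c\ge p\ge 2$ we have
$$g(c+1)-g(c)=\binom c{p-1}-1>0.$$
Further $g(0)=g(p+1)=0$. So $g$ vanishes exactly at $0$ and $p+1$, and takes every other value at most once.
\end{proof}

The following subspaces interpolate between the two codimensions. Let $T$ be a vector space, let $f\in\RR$, and let $\theta\in\wedge^{p+1}T^*$ be non-zero and decomposable. Its kernel $D$ has codimension $p+1$. Define
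\begin{equation}\label{model}
L(f,\theta):=\{Y+fv+\iota_v\theta:\ Y\in D,\ v\in T\}.
\end{equation}
This equals $\gr(\theta/f)$ if $f\neq0$, and $D\oplus\wedge^pD^\circ$ if $f=0$. So it is Lagrangian, of dimension $\dim T$. It is unchanged when $f$ and $\theta$ are rescaled by the same factor. Hence it depends only on $D$ and on the element $\pi\in\wedge^{p+1}(T/D)$ with $\theta(\pi)=f$, and we also denote it by $L(D,\pi)$. For any complement $W$ of $D$, letting $(Y,v)$ range over $D\oplus W$ parametrizes $L(f,\theta)$ bijectively. Thus smooth families $(D,\pi)$ give smooth subbundles.

Given a subspace $W\subset T$ of dimension $p+1$, put
$$A_W:=W\oplus\{\alpha\in\wedge^pT^*:\alpha|_W=0\}.$$
We call $B\in\wedge^{p+1}T^*$ \emph{$W$-normalized} if it vanishes whenever $p$ of its arguments lie in $W$.

\begin{lemma}\label{chart}
Fix $W$ and a volume form $\mu$ on $W$. Every isotropic complement $L$ of $A_W$ in $T\oplus\wedge^pT^*$ can be written uniquely as
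$$L=e^BL(f,\theta),$$
with $\theta$ decomposable, $\theta|_W=\mu$, and $B$ $W$-normalized. The data $(f,\theta,B)$ depend smoothly on $(W,\mu,L)$.

If $L$ is Lagrangian and $T=\rho(L)\oplus W$, then $L$ is a complement of $A_W$, with $f=0$ and $\ker\theta=\rho(L)$.
\end{lemma}

We prove Lemma~\ref{chart} in Appendix~\ref{app}.

\subsection{Involutivity}

For a Lagrangian subbundle of rank $n$, we call the closed set
$$Z:=\{x\in M:S_x\neq T_xM\}$$
its \emph{singular locus}. It may have interior points. By Prop.~\ref{rank}, the next theorem covers all non-regular Lagrangian subbundles.

\begin{thm}\label{main}
Let $p\ge2$ and let $L\subset E^p$ be a Lagrangian subbundle of rank $n$.

1) On $M\setminus Z$ we have $L=\gr(\omega)$ for a unique form $\omega$. On some open neighborhood $U$ of $Z$ we have
$$L|_U=e^BL(D,\pi),$$
where $D\subset TU$ is a distribution of codimension $p+1$, $\pi\in\Gamma(\wedge^{p+1}(TU/D))$ has zero set $Z$, and $B\in\Omega^{p+1}(U)$. If $\theta$ is a local frame of $\wedge^{p+1}D^\circ$ and $f:=\theta(\pi)$, then $\omega=\theta/f+B$ off $Z$. Conversely, any data $(Z,\omega,U,D,\pi,B)$ related in this way define a Lagrangian subbundle of rank $n$.

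2) Given such data and $H\in\Omega^{p+2}(M)$, put $G:=H+dB$. Then $L$ is $H$-involutive if and only if $H+d\omega=0$ on $M\setminus Z$ and the following hold on $U$:
\begin{align}
G|_{\wedge^3D\otimes\wedge^{p-1}TM}&=0,\label{e1}\\
\iota_{Y'}\iota_Y(d\theta+fG)&=0\qquad\text{for all }Y,Y'\in D,\label{e2}\\
f\,d\theta-df\wedge\theta+f^2G&=0.\label{e3}
\end{align}
\end{thm}
\begin{proof}
1) The statement on $M\setminus Z$ follows from Prop.~\ref{lin}. Let $x\in Z$ and choose a local distribution $W$ complementary to $S_x$ at $x$. Being a complement of $A_W$ is an open condition, so Lemma~\ref{chart} applies near $x$. It yields a smooth local distribution that agrees with $S$ at the points of $Z$.

Fix a Riemannian metric, and use a partition of unity to patch the orthogonal projections onto the orthogonals of these local distributions. We obtain a symmetric endomorphism of $TM$, defined near $Z$, which along $Z$ is the orthogonal projection onto the orthogonal of $S$. Near $Z$, the sum of its eigenspaces with eigenvalue greater than $\frac12$ is a smooth distribution $W$ of rank $p+1$, complementary to $S$ along $Z$.

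Hence $L$ is a complement of $A_W$ on a neighborhood $U$ of $Z$. Lemma~\ref{chart} now gives $D$, $\pi$ and $B$. They do not depend on the local choice of $\mu$, so they are defined on all of $U$. The remaining assertions follow from the comments after \eqref{model}.

2) On $M\setminus Z$ the claim is Lemma~\ref{basic}~c). On $U$, by \eqref{gauge}, we must decide when $L(D,\pi)$ is $G$-involutive. Both this property and \eqref{e1}--\eqref{e3} can be checked on the dense open subset $(U\setminus Z)\cup\operatorname{int}Z$.

On $U\setminus Z$, $G$-involutivity means $G+d(\theta/f)=0$, which is \eqref{e3}. Locally $\theta$ is a product of $p+1$ sections of $D^\circ$. So $df\wedge\theta$ vanishes when two of its arguments lie in $D$, and $d\theta$ vanishes when three do. Therefore \eqref{e3} implies \eqref{e1} and \eqref{e2} where $f\neq0$.

On $\operatorname{int}Z$ we have $L(D,\pi)=D\oplus\wedge^pD^\circ$, and \eqref{e3} is empty. For $Y,Y'\in\Gamma(D)$ we have $\iota_{[Y,Y']}\theta=-\iota_{Y'}\iota_Yd\theta$, so \eqref{e2} says that $D$ is integrable. Eq.~\eqref{e1} says that $G\in\cN^{p+2}$. We conclude by Lemma~\ref{basic}~c).
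\end{proof}

For $\pi=0$ and $H=0$ we recover the criterion of \cite[Thm.~3.12]{Za}. In general, \eqref{e2} prescribes the curvature of $D$:
$$\iota_{[Y,Y']}\theta=f\,\iota_{Y'}\iota_YG.$$
The data in Thm.~\ref{main} are not unique, and one would like to choose $D$ integrable, as in the regular case. This is possible near each point (Thm.~\ref{local}), but not near the whole of $Z$.

\begin{ex}\label{nofol}
Let $p\ge2$ and $M=\mathbb T^2\times\RR\times\RR^p$, with coordinates $(y_1,y_2,t,z)$. Put $\tau:=dz_3\wedge\dots\wedge dz_p$ (so $\tau=1$ if $p=2$), $f:=t^2$, and
$$\theta:=dt\wedge(dz_1-t\,dy_1)\wedge(dz_2-tz_1dy_2)\wedge\tau,\qquad B:=-z_1dt\wedge dy_1\wedge dy_2\wedge\tau.$$
Let $L:=e^BL(f,\theta)$. Off $Z=\{t=0\}$ this is the graph of
$$\frac{dt}{t^2}\wedge dz_1\wedge dz_2\wedge\tau-\frac{dt}{t}\wedge(dy_1\wedge dz_2+z_1dz_1\wedge dy_2)\wedge\tau,$$
which is closed. So $L$ is a Dirac structure of order $p$.

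Suppose that $L=e^{B'}L(D',\pi')$ with $D'$ integrable, on a neighborhood of the torus $\{t=0,\ z=0\}$. Then $D'=S=\ker\theta$ along $Z$. Every section of $D'$ is the image under $\rho$ of a section of $L$, hence is congruent modulo $t^2$ to a section of $\ker\theta$. So near the torus $D'$ is spanned by
$$Y_1=\partial_{y_1}+t\,\partial_{z_1}+t^2R_1,\qquad Y_2=\partial_{y_2}+tz_1\partial_{z_2}+t^2R_2,$$
where the vector fields $R_i$ have no $\partial_{y}$-components. Then $[Y_1,Y_2]$ lies in $D'$ and has no $\partial_y$-components, so it vanishes. Put $r_i:=dz_2(R_i)$. At $z=0$ we compute
$$0=dz_2([Y_1,Y_2])=t^2\,(1+\partial_{y_1}r_2-\partial_{y_2}r_1)+O(t^3).$$
Integrating the coefficient of $t^2$ over the torus gives a contradiction.
\end{ex}

\section{Normal forms}\label{normal}

In this section we prove a splitting theorem for involutive isotropic subbundles, and use it to classify germs of higher Dirac structures.

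\subsection{Involutive isotropic subbundles}

Let $L\subset E^p$ be an isotropic subbundle. Let $\varphi\colon M'\to M$ be transverse to $\rho|_L$, meaning that $\varphi_*T_xM'+S_{\varphi(x)}=T_{\varphi(x)}M$ for all $x$. Define
$$\varphi^!L:=\{Y+\varphi^*\alpha:\ \varphi_*Y+\alpha\in L\}.$$
By transversality, the pairs $(Y,e)\in TM'\times L$ with $\varphi_*Y=\rho(e)$ form a vector bundle over $M'$. The map from this bundle onto $\varphi^!L$ is injective. Indeed $L\cap\wedge^pT^*M\subset\wedge^pS^\circ$ by isotropy, and $\varphi^*$ is injective on $S^\circ$. So $\varphi^!L$ is a smooth isotropic subbundle, and it varies smoothly with $\varphi$. We have $(\varphi\circ\psi)^!=\psi^!\varphi^!$ and $\varphi^!e^B=e^{\varphi^*B}\varphi^!$.

\begin{thm}\label{split}
Let $p\ge1$ and $H\in\Omega^{p+2}(M)$, and let $L\subset E^p$ be an $H$-involutive isotropic subbundle. Let $i\colon N\hookrightarrow M$ be a closed submanifold transverse to $\rho|_L$. Then $i^!L$ is $i^*H$-involutive, and there are a tubular neighborhood $q\colon U\to N$ and a form $B\in\Omega^{p+1}(U)$ such that
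$$L|_U=e^B\,q^!\,i^!L.$$
If $H=0$, then $B$ is exact.
\end{thm}
\begin{proof}
Sections of $i^!L$ are restrictions of sections $X+\alpha$ of $L$ with $X$ tangent to $N$. The bracket commutes with such restrictions, which gives the first claim.

We use two results of \cite{BLM}. By \cite[Lemma~3.9]{BLM}, an anchored vector bundle has, for any transversal $N$, a section that vanishes along $N$ and whose anchor is Euler-like. By \cite[Prop.~2.7]{BLM}, an Euler-like vector field is the Euler vector field of a tubular neighborhood. So there are a section $V+\alpha$ of $L$, vanishing along $N$, and a tubular neighborhood $q\colon U\to N$ whose Euler vector field is $V$. Isotropy gives $\iota_V\alpha=0$.

Let $\kappa_t\colon U\to U$ be scalar multiplication by $t$, so that $\kappa_0=i\circ q$. For a form $\beta$ with $i^*\beta=0$, the form
$$I(\beta):=\int_0^1\frac1t\,\kappa_t^*\beta\,dt$$
is smooth. The operator $I$ commutes with $d$ and $\iota_V$, and satisfies $i^*I(\beta)=0$ and $\cL_VI(\beta)=I(\cL_V\beta)=\beta$. Put
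$$B:=I(d\alpha-\iota_VH).$$
If $H=0$, then $B=dI(\alpha)$. In general,
\begin{align*}
\iota_VB&=I(\iota_Vd\alpha)=I(\cL_V\alpha)=\alpha,\\
\iota_V(H+dB)&=\iota_VH+\cL_VB-d\alpha=0.
\end{align*}
By the first equation, $V$ is a section of $L':=e^{-B}L|_U$, which is $(H+dB)$-involutive by \eqref{gauge}. By the second, $\oo V,\cdot\cc_{H+dB}=\cL_V$. Hence $\cL_V$ preserves $\Gamma(L')$, so the flow of $V$ preserves $L'$. That is, $\kappa_t^!L'=L'$ for $t>0$.

The maps $\kappa_t$ are transverse to $\rho|_{L'}$ for all $t\in[0,1]$, so we may let $t\to0$. We get $L'=q^!i^!L'$. Finally $i^!L'=i^!L$, because $i^*B=0$.
\end{proof}

Take $H=0$, and let $N$ be a small disc through $x$ with $T_xN\oplus S_x=T_xM$. We obtain a splitting theorem in the style of Weinstein: near $x$, every involutive isotropic subbundle is gauge equivalent to a product $T\RR^{\dim S_x}\oplus i^!L$, where $\rho(i^!L)$ vanishes at $x$.

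\subsection{Higher Dirac structures}

Call two germs $(L,x)$ and $(L',x')$ \emph{equivalent} if $\varphi^!L'$ is gauge equivalent to $L$, for some germ of diffeomorphism $\varphi$ with $\varphi(x)=x'$. On $\RR^{p+1}$ we write $dz:=dz_1\wedge\dots\wedge dz_{p+1}$, and $\partial_z$ for the dual multivector field.

\begin{thm}\label{local}
Let $p\ge2$, let $L$ be a Dirac structure of order $p$, let $x\in M$, and put $c:=\codim S_x$. There are coordinates $(y,z)\in\RR^{n-c}\times\RR^c$ centered at $x$ and a closed form $B$ such that, near $x$,
$$L=\begin{cases}
e^B\big(\operatorname{span}\{\partial_{y_i}\}\oplus\wedge^p\operatorname{span}\{dz_j\}\big)&\text{if }c\neq p+1,\\
e^BL(f(z),dz)\quad\text{with }f(0)=0&\text{if }c=p+1.
\end{cases}$$
Every function $f(z)$ with $f(0)=0$ occurs. Two germs on $n$-manifolds are equivalent if and only if they have the same $c$ and, in case $c=p+1$, their germs $f\partial_z$ on $(\RR^{p+1},0)$ are diffeomorphic.
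\end{thm}
\begin{proof}
Apply Thm.~\ref{split} to a small disc $N$ complementary to $S_x$, and choose coordinates with $q(y,z)=z$. At $x$, the subbundle $L_N:=i^!L$ equals $\wedge^pT_x^*N$.

If $c\neq p+1$, then $S$ has constant rank near $x$, by Prop.~\ref{rank} or, for $c=0$, by semicontinuity. So $\rho(L_N)=S\cap TN=0$, and $L_N=\wedge^pT^*N$ by rank.

If $c=p+1$, then $L_N$ is a complement of $TN$ near $x$. Lemma~\ref{chart}, with $W=T=TN$, gives $L_N=L(f,dz)$ for a function $f$ on $N$ vanishing at $x$. In both cases $q^!L_N$ is the stated model. Any $f(z)$ satisfies \eqref{e1}--\eqref{e3} with $\theta=dz$ and $G=0$.

For the last statement, the ``if'' part and the invariance of $c$ are clear. So let $c=p+1$, and suppose that $\varphi^!q^!L(f',dz)=e^Cq^!L(f,dz)$. The differential of $\varphi$ at $0$ preserves $S_0=\ker q_*$, so $\psi:=q\circ\varphi\circ i$ is a germ of diffeomorphism of $\RR^{p+1}$. Write $i^*C=b\,dz$. Applying $i^!$ gives
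$$\psi^!L(f',dz)=e^{b\,dz}L(f,dz)=L(f,(1+fb)dz).$$
Hence $\psi^*(f'\partial_z)=f_1\partial_z$, where $f_t:=f/(1+tfb)$.

We finish with Moser's argument. Choose a vector field $v$ with $\operatorname{div}v=b$. For any function $g$ we have $\cL_{gv}(g\partial_z)=-g^2b\,\partial_z$, while $\frac{d}{dt}f_t=-f_t^2b$. So $X_t:=-f_tv$ satisfies
$$\frac d{dt}(f_t\partial_z)+\cL_{X_t}(f_t\partial_z)=0.$$
Since $X_t$ vanishes at $0$, its time one flow is defined near $0$ and fixes $0$. It pulls $f_1\partial_z$ back to $f\partial_z$.
\end{proof}

\begin{remark}
The Lagrangian condition is essential in Thm.~\ref{local}. Let $(P,\Pi)$ be any Poisson manifold and $\mu$ a volume form on $\RR^{p-1}$. Then $\{\Pi^\sharp\xi+\xi\wedge\mu:\xi\in T^*P\}$ is an involutive subbundle of $E^p$ over $P\times\RR^{p-1}$, which is weakly Lagrangian in the sense of \cite{BMR}. So in that setting, as for $p=1$, all Poisson singularities appear.
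\end{remark}

\section{Higher Dirac and Multi-Dirac structures agree}\label{multi}

In this section we remove the regularity assumption from \cite[Thm.~4.5]{Za}.

We follow the notation of \cite[\S4]{Za}. For $1\le r\le p$ let $P_r:=\wedge^rTM\oplus\wedge^{p+1-r}T^*M$. For $r+s\le p+1$, pair $(Y,\eta)\in P_r$ with $(\bar Y,\bar\eta)\in P_s$ by
$$\tfrac12\big(\iota_{\bar Y}\eta-(-1)^{rs}\iota_Y\bar\eta\big),$$
and let $V^{\perp,r}\subset P_r$ be the orthogonal of $V\subset P_s$. An \emph{almost Multi-Dirac structure of degree $p$} is a sequence of subbundles $D_r\subset P_r$ with $D_r=D_s^{\perp,r}$ whenever $r+s\le p+1$.

It is a \emph{Multi-Dirac structure} if the multi-Courant bracket of \cite{VYM} maps $\Gamma(D_r)\times\Gamma(D_s)$ to $\Gamma(D_{r+s-1})$. As in \cite{VYL}, we require this for all $r+s\le p+1$. About this bracket we only need to know that it is a bidifferential operator, and that for $r=s=1$ it is the skew-symmetrization of $\oo\cdot,\cdot\cc_0$.

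We use three results of Zambon.
\begin{itemize}
\item[(i)] The map $(D_1,\dots,D_p)\mapsto D_1$ is a bijection from almost Multi-Dirac structures onto the Lagrangian subbundles $L$ such that every $L^{\perp,r}$ is a subbundle \cite[Prop.~4.2]{Za}.
\item[(ii)] If $L_x=e^\omega(S_x\oplus\wedge^pS_x^\circ)$, then by \cite[Lemma~4.3]{Za}
$$L_x^{\perp,r}=\{Y+\iota_Y\omega+\xi:\ Y\in S_x\wedge(\wedge^{r-1}T_xM),\ \xi\in\wedge^{p+1-r}S_x^\circ\}.$$
\item[(iii)] If $L$ is a regular higher Dirac structure, then the $L^{\perp,r}$ form a Multi-Dirac structure \cite[Thm.~4.5]{Za}. (The computation in the proof given there applies to all $r+s\le p+1$.)
\end{itemize}

\begin{thm}\label{equiv}
For every manifold $M$ and every $p\ge1$, the map $(D_1,\dots,D_p)\mapsto D_1$ gives bijections
\begin{align*}
\{\text{almost Multi-Dirac structures of degree }p\}&\cong\{\text{Lagrangian subbundles of }E^p\},\\
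\{\text{Multi-Dirac structures of degree }p\}&\cong\{\text{Dirac structures of order }p\}.
\end{align*}
\end{thm}
\begin{proof}
For $p=1$ the definitions coincide. Let $p\ge2$ and let $L$ be a Lagrangian subbundle. Then $L^{\perp,r}$ is the kernel of a smooth bundle map $P_r\to L^*\otimes\wedge^{p-r}T^*M$. By (ii), with $c=\codim S_x$,
$$\dim L_x^{\perp,r}=\binom nr-\binom cr+\binom c{p+1-r}.$$
This equals $\binom nr$ both for $c=0$ and for $c=p+1$. By Prop.~\ref{rank} it is therefore independent of $x$. So $L^{\perp,r}$ is a subbundle, and (i) gives the first bijection.

If $(D_1,\dots,D_p)$ is a Multi-Dirac structure, then $D_1$ is involutive, because $\oo\cdot,\cdot\cc_0$ is skew-symmetric on sections of an isotropic subbundle. Conversely, let $L$ be involutive and put $D_r:=L^{\perp,r}$. The rank of $S$ is locally constant on a dense open set. There, by (iii), the bracket of a section of $D_r$ and a section of $D_s$ lies in $D_{r+s-1}$. Since $D_{r+s-1}$ is a subbundle, the same holds everywhere.
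\end{proof}

\section{Classification up to gauge transformations}\label{global}

In this section $p\ge2$. We separate a higher Dirac structure into its pole and a cohomological part.

\subsection{Poles}

Let $C\in\Omega^{p+1}(M)$ act on $\RR\oplus\wedge^{p+1}T^*M$ by $e^C(a,\Theta):=(a,\Theta+aC)$. For a Lagrangian subbundle $L$ of rank $n$ define
$$\ell(L):=\{(a,\Theta):\ \iota_X\Theta=a\alpha\text{ for all }X+\alpha\in L\}.$$
Directly from the definition, $\ell(e^CL)=e^C\ell(L)$. Also $\ell(\gr(\omega))$ is spanned by $(1,\omega)$, and $\ell(L(f,\theta))$ is spanned by $(f,\theta)$, both where $f\ne0$ and where $f=0$. So by Thm.~\ref{main}, $\ell(L)$ is a smooth line subbundle.

\begin{defi}\label{pole}
Consider line subbundles $\ell\subset\RR\oplus\wedge^{p+1}T^*M$, and put $Z:=\{x:\ell_x\subset 0\oplus\wedge^{p+1}T_x^*M\}$. Require that, near each point of $Z$, $\ell$ be spanned by a section $(f,\theta+fC)$ with $\theta$ decomposable and nowhere vanishing, and with
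\begin{equation}\label{cong}
d\theta\in\Omega^1\wedge\theta+f\,\Omega^{p+2},\qquad f\,d\theta-df\wedge\theta\in f^2\,\Omega^{p+2}.
\end{equation}
A \emph{pole} is an orbit of such line subbundles under the action of $\Omega^{p+1}(M)$.
\end{defi}

One should think of a pole as the expression $\theta/f$ taken modulo smooth forms.

\begin{lemma}\label{polelemma}
Let $L,L'\subset E^p$ be Lagrangian subbundles of rank $n$.
\begin{itemize}
\item[a)] If $L$ is $H$-involutive for some $H$, then the orbit of $\ell(L)$ is a pole.
\item[b)] If $(f,\theta)$ satisfies \eqref{cong}, then $L(f,\theta)$ is $G$-involutive for some form $G$.
\item[c)] If $\ell(L)=\ell(L')$, then $L'=e^CL$ for some $C\in\Omega^{p+1}(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Eq.~\eqref{e2} says that $d\theta+fG\in\Omega^1\wedge\theta$, and \eqref{e3} gives the second condition in \eqref{cong}.

b) Choose a complement $W$ to $D=\ker\theta$. Say that a $(p+2)$-form has type $k$ if it is a section of $\wedge^kD^*\otimes\wedge^{p+2-k}W^*$. Then $d\theta=\beta_1+\beta_2$ with $\beta_k$ of type $k$, and the elements of $\Omega^1\wedge\theta$ have type $1$. Take the type 2 part of the first condition in \eqref{cong}, and the type 1 part of the second. We get forms $G_k$ of type $k$ with
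$$\beta_2=-fG_2,\qquad f\beta_1-df\wedge\theta=-f^2G_1.$$
Then $G:=G_1+G_2$ satisfies \eqref{e1}--\eqref{e3}.

c) The condition $L'=e^CL$ is pointwise affine in $C$, so by a partition of unity it suffices to argue locally. Off $Z$ we have $L=L'$. At $x\in Z$, both $\rho(L_x)$ and $\rho(L'_x)$ equal the kernel of $\Theta$, where $(0,\Theta)$ spans $\ell(L)_x$. So near $x$ we can apply Lemma~\ref{chart} to $L$ and $L'$ with the same $W$ and $\mu$, obtaining $(f,\theta,B)$ and $(f',\theta',B')$.

The sections $(f,\theta+fB)$ and $(f',\theta'+f'B')$ are proportional, and restricting to $W$ shows that they are equal. Contraction with $p$ vectors of $W$ kills $B$ and $B'$, so it gives the same 1-form when applied to $\theta$ and to $\theta'$. These 1-forms span both $(\ker\theta)^\circ$ and $(\ker\theta')^\circ$. Hence $\theta=\theta'$, and $L'=e^{B'-B}L$.
\end{proof}

\subsection{The classification}

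A pole $\cP$ determines $S$, which is $TM$ off $Z$ and $\ker\theta$ on $Z$. Hence it determines the spaces $\cN^k$ of \S\ref{review}.

These spaces form a subcomplex of the de Rham complex. Indeed, let $\beta\in\cN^k$. It vanishes on $M\setminus Z$, so $d\beta$ vanishes on the closure of $M\setminus Z$. On $\operatorname{int}Z$ the distribution $S$ is integrable by \eqref{cong}, so there the ideal generated by $\wedge^pS^\circ$ is closed under $d$. We put
$$\cQ^\bullet:=\Omega^\bullet(M)/\cN^\bullet.$$

\begin{thm}\label{class}
Let $p\ge2$. Every pole $\cP$ determines a class $o(\cP)\in H^{p+2}(\cQ)$ with the following properties, for any closed $H\in\Omega^{p+2}(M)$.
\begin{itemize}
\item[a)] An $H$-involutive Lagrangian subbundle with pole $\cP$ exists if and only if $o(\cP)$ is the class of $H$. In particular, $\cP$ is the pole of a higher Dirac structure if and only if $o(\cP)=0$.
\item[b)] When such subbundles exist, their gauge equivalence classes form an affine space over the cokernel of $H^{p+1}(M;\RR)\to H^{p+1}(\cQ)$.
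\end{itemize}
\end{thm}
\begin{proof}
Let $\ell$ represent $\cP$. By Lemma~\ref{polelemma}~b) and \eqref{gauge}, we can cover $M$ by open sets $U_i$ carrying $G_i$-involutive Lagrangian subbundles $L_i$ with $\ell(L_i)=\ell|_{U_i}$. (Off $Z$ we take a graph.) By Lemma~\ref{polelemma}~c), $L_i=e^{C_{ij}}L_j$ on overlaps. The forms $C_{ij}$ vanish off $Z$, and by Lemma~\ref{basic}~a) they form a cocycle modulo $\cN^{p+1}$.

Let $\{\chi_k\}$ be a partition of unity subordinate to the cover, and put $C_i:=\sum_k\chi_kC_{ik}$. Then $C_i-C_j-C_{ij}\in\cN^{p+1}$. So the subbundles $e^{-C_i}L_i$ glue to a Lagrangian subbundle $L_0$. It satisfies $\ell(L_0)=\ell$, because the $C_i$ vanish off $Z$ and act trivially on $\ell|_Z$.

On $U_i$, the subbundle $L_0$ is $(G_i+dC_i)$-involutive. By Lemma~\ref{basic}~b) it is $h$-involutive for
$$h:=\sum_i\chi_i(G_i+dC_i),$$
and this property determines $h$ modulo $\cN^{p+2}$.

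We claim that $dh\in\cN^{p+3}$, and check it using Lemma~\ref{basic}~c). On $M\setminus Z$ the form $h$ is exact, so $dh$ vanishes on the closure of $M\setminus Z$. On $\operatorname{int}Z$ we have $L_0=e^B(S\oplus\wedge^pS^\circ)$ with $h+dB\in\cN^{p+2}$, and the claim follows there too. Define $o(\cP):=[h]$.

By Lemma~\ref{polelemma}~c), the Lagrangian subbundles of rank $n$ with pole $\cP$ are exactly the $e^CL_0$. By Lemma~\ref{basic}~a) they are parametrized by $C\in\cQ^{p+1}$. By \eqref{gauge} and Lemma~\ref{basic}~b), $e^CL_0$ is $H$-involutive if and only if
$$dC=h-H\quad\text{in }\cQ^{p+2}.$$
In particular, replacing $L_0$ by $e^CL_0$ replaces $h$ by $h-dC$, so $o(\cP)$ is independent of all choices. Part a) follows. The solutions $C$ form an affine space over the cocycles in $\cQ^{p+1}$, and gauge equivalence divides by the image of the closed forms. This image contains all coboundaries, which gives b).
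\end{proof}

\begin{remark}
A Dirac structure of rank different from $n$ is regular by Prop.~\ref{rank}, so it has the form $e^C(S\oplus\wedge^pS^\circ)$ for a foliation $S$ \cite[Thm.~3.12]{Za}. The last paragraph of the proof applies with $L_0=S\oplus\wedge^pS^\circ$ and $h=0$. Thus b) also holds in this case, with the foliation in place of the pole, and all higher Dirac structures of order $p\ge2$ are accounted for.
\end{remark}

If $Z$ is nowhere dense, then $\cN^\bullet=0$ and the theorem simplifies.

\begin{cor}\label{dense}
Gauge equivalence classes of Dirac structures of order $p\ge2$ that are graphs of forms on a dense open set correspond bijectively to poles $\cP$ with $Z$ nowhere dense and $o(\cP)=0$ in $H^{p+2}(M;\RR)$.
\end{cor}

\begin{ex}\label{obstr}
We exhibit a pole with $o(\cP)\neq0$. Let $M=S^{p+1}\times S^1$. Let $z$ be coordinates on a chart $\RR^{p+1}\subset S^{p+1}$, and $s\in\RR/\mathbb Z$ the coordinate on $S^1$. Take $(k_1,\dots,k_{p+1})=(2,4,\dots,2^{p},2^{p})$, so that $\sum1/k_j=1$, and put
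$$f:=\sum_jz_j^{k_j},\qquad V:=\sum_j\frac{z_j}{k_j}\partial_{z_j},\qquad\theta:=\bigwedge_j\Big(dz_j+\frac{z_j}{k_j}ds\Big)=dz+ds\wedge\iota_Vdz.$$
Since $V(f)=f$ and $\cL_Vdz=dz$, the form $\theta/f$ is closed off $Z=\{0\}\times S^1$. So $L(f,\theta)$ is a Dirac structure on $\RR^{p+1}\times S^1$.

Let $\chi(z)$ be compactly supported and equal to $1$ near $\{f\le1\}$. Gluing $L(f,\theta)$ to $\gr(\chi\theta/f)$ gives a Lagrangian subbundle on $M$. It is $h$-involutive for $h=-d\chi\wedge\theta/f$, and so defines a pole $\cP$ with $o(\cP)=[h]$. By Stokes' theorem
$$\int_Mh=\pm\int_{\{f=1\}\times S^1}\theta=\pm\int_{\{f\le1\}}dz\neq0.$$
Hence $\cP$ is the pole of an $h$-twisted structure, but of no untwisted one.
\end{ex}

\subsection{Simple poles}

We say that a Dirac structure of order $p$ and rank $n$ has a \emph{simple pole} if $df\neq0$ along $Z$, in the notation of Thm.~\ref{main}. Since $f$ is the first component of a local frame of $\ell(L)$, this condition does not depend on choices.

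\begin{cor}\label{log}
Let $p\ge2$. There is a bijection between
\begin{itemize}
\item gauge equivalence classes of Dirac structures of order $p$ with a simple pole,
\item pairs $(Z,\nu)$, where $Z\subset M$ is a closed embedded hypersurface and $\nu\in\Omega^p(Z)$ is closed, decomposable and nowhere vanishing.
\end{itemize}
For these structures one can choose $D$ integrable and $B$ closed in Thm.~\ref{main}.
\end{cor}
\begin{proof}
We first recall residues (see \cite{GMP}). Suppose that near each point of a hypersurface $Z$ we have $\omega=\frac{dt}t\wedge\alpha+\beta$, with $t$ a defining function of $Z$ and $\alpha,\beta$ smooth. The pullback of $\alpha$ to $Z$ vanishes exactly when $dt\wedge\alpha$ is divisible by $t$, that is, when $\omega$ extends smoothly. Replacing $t$ by another defining function changes $dt/t$ by a smooth form. So this pullback is a well-defined form on $Z$, the residue of $\omega$.

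Let $L$ have a simple pole. By Thm.~\ref{local}, near a point of $Z$ we have $\omega=dz/f(z)+B$ with $df\neq0$. Choose coordinates $u$ on $\RR^{p+1}$ with $u_1=f$, write $dz=J\,du$, and replace $u_2$ by $\int_0^{u_2}J\,du_2$. Then
$$\omega=\frac{du_1}{u_1}\wedge du_2\wedge\dots\wedge du_{p+1}+B.$$
So the residue $\nu$ of $\omega$ is closed, decomposable and nowhere vanishing. Two structures have the same pair $(Z,\nu)$ exactly when their forms $\omega$ differ by a smooth form, which is then closed. As $Z$ is nowhere dense, this means that they are gauge equivalent.

Conversely, let $(Z,\nu)$ be given. Choose a tubular neighborhood $q\colon U\to Z$ and a fiberwise Euclidean norm $r$ such that $\{r\le1\}$ is closed in $M$. Let $\chi(r)$ equal $1$ near $r=0$ and $0$ for $r\ge\frac12$. The form
$$\omega_0:=d(\chi(r)\log r)\wedge q^*\nu$$
extends by zero to a closed form on $M\setminus Z$. Near $Z$, let $t=\pm r$ be a local linear fiber coordinate. Then $\gr(\omega_0)$ extends across $Z$ as $L(t,dt\wedge q^*\nu)$. This is a Dirac structure with a simple pole and residue $\nu$. The distribution $D=\ker(dt\wedge q^*\nu)$ is defined near all of $Z$, and is integrable because $dt\wedge q^*\nu$ is closed. Every structure with the pair $(Z,\nu)$ is gauge equivalent to this one, which proves the last statement.
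\end{proof}

\begin{ex}
Let $n\ge p+1$. Embed a torus $Z=\mathbb T^{n-1}$ in a chart of $M$, and take $\nu=d\phi_1\wedge\dots\wedge d\phi_p$ in angle coordinates. So every manifold of dimension at least $p+1$ carries non-regular Dirac structures of order $p$. An even-dimensional sphere has no distribution of rank strictly between $0$ and $n$. Hence in Thm.~\ref{main} one cannot always take $U=M$.
\end{ex}

\section{Open questions}\label{open}

We end with two questions that the results above do not settle.

A higher Dirac structure is a Lie algebroid \cite[Prop.~3.6]{Za}. In the situation of Cor.~\ref{dense} its anchor is injective on a dense open set, so it integrates to a Lie groupoid by a theorem of Debord \cite{De}. The integrability hypothesis of \cite[Prop.~3.7]{Za} is then automatic.
\begin{itemize}
\item[] When $Z$ has interior points, how is the integrability of $L$ expressed in terms of $(D,\pi,B)$?
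\end{itemize}

Locally, Thm.~\ref{local} allows one to perturb any structure of rank $n$ to one with a simple pole, by perturbing $f(z)$.
\begin{itemize}
\item[] Which higher Dirac structures of rank $n$ are, globally, limits of structures with a simple pole?
\end{itemize}

\appendix

\section{The proof of Lemma \ref{chart}}\label{app}

\emph{Existence.} Since $L$ is a complement of $A_W$, the map
\begin{equation}\label{proj}
L\to T/W\oplus\wedge^pW^*,\qquad X+\alpha\mapsto(X\bmod W,\ \alpha|_W)
\end{equation}
is an isomorphism. Let $L_1:=\{X+\alpha\in L:\alpha|_W=0\}$. Then $D:=\rho(L_1)$ is a complement of $W$, and $L_1=\{Y+b(Y):Y\in D\}$ for a linear map $b$ with $b(Y)|_W=0$.

Using $T=D\oplus W$, write $b=\sum_{j=1}^pb_j$ with $b_j(Y)\in\wedge^jD^*\otimes\wedge^{p-j}W^*$. Isotropy gives $\iota_{Y'}b_j(Y)=-\iota_Yb_j(Y')$ for $Y,Y'\in D$. So $b_j(Y)(Y_1,\dots,Y_j,\dots)$ is totally skew-symmetric in $Y,Y_1,\dots,Y_j\in D$. Hence $b_j(Y)=\iota_YB_{j+1}$ for a unique $B_{j+1}\in\wedge^{j+1}D^*\otimes\wedge^{p-j}W^*$. The form $B:=\sum_jB_{j+1}$ is $W$-normalized, and $L_1=e^BD$.

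The map $e^{-B}$ preserves $A_W$, so $L':=e^{-B}L$ is again an isotropic complement of $A_W$. It contains $D$. By isotropy, $\alpha\in\wedge^pD^\circ$ for all $X+\alpha\in L'$. Let $\theta\in\wedge^{p+1}D^\circ$ be the element with $\theta|_W=\mu$, so that $\wedge^pD^\circ=\{\iota_w\theta:w\in W\}$. By \eqref{proj}, applied to $L'$,
$$L'=D\oplus\{Fw+\iota_w\theta:w\in W\}$$
for a linear map $F\colon W\to W$. Isotropy gives $\iota_{Fw}\iota_w\theta=0$, so $Fw$ is proportional to $w$ for every $w$. Therefore $F=f\cdot\mathrm{id}$ for some $f\in\RR$, and $L'=L(f,\theta)$.

\emph{Uniqueness and smoothness.} Suppose that $L=e^BL(f,\theta)$ as in the statement, and put $D=\ker\theta$. The element of $L$ given by $(Y,w)\in D\oplus W$ has a form part whose restriction to $W$ is $\iota_w\mu$. Hence $L_1=e^BD$. This determines $D$, and so $\theta$. It also determines $\iota_YB$ for all $Y\in D$, and so $B$, since $B|_W=0$. Then $f$ is determined by $e^{-B}L$. Each step of the construction solves a linear system of constant rank, so the data depend smoothly on $(W,\mu,L)$.

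\emph{The last statement.} Let $L=e^\omega(S\oplus\wedge^pS^\circ)$ with $T=S\oplus W$. If $X+\iota_X\omega+\alpha\in L\cap A_W$, then $X\in S\cap W=0$. Thus $\alpha\in\wedge^pS^\circ$ and $\alpha|_W=0$, so $\alpha=0$. Since $\dim L=\dim T=\codim A_W$, the subspace $L$ is a complement of $A_W$. Finally $\rho(L)=\ker\theta+fT$ is a proper subspace of $T$, so $f=0$ and $\ker\theta=S$. \qed

\end{document}
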